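\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[One-dimensional power-law interaction energies]{Minimizers for one-dimensional\\ power-law interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We minimize the interaction energy with kernel $|x|^\alpha/\alpha-|x|^\beta/\beta$ over probability measures on the line. In a range that contains all $\beta<2$, $\alpha\leq3$, and in which the energy need not be convex, we prove that the minimizer is unique and supported on an interval, and we find the exact order of its density at the endpoints. We also determine all exponents for which two point masses are optimal, which answers a question of Davies, Lim and McCann in dimension one. Finally, we show that uniqueness fails for some $\beta>2$ arbitrarily close to $2$.
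\end{abstract}

\maketitle

\section{Introduction and main results}

In simple models of aggregation a population is described by a probability measure. Its members push each other apart when they are close and pull each other together when they are far, and the preferred configurations minimize a nonlocal energy. Background can be found in \cite{BCLR,CCP,CFP,DLM}.

This paper concerns the standard two-parameter family of such energies on the line. For $-1<\beta<\alpha$ let
$$
W(x):=\alpha^{-1}|x|^\alpha-\beta^{-1}|x|^\beta ,
$$
where $t^{-1}|x|^t$ means $\ln|x|$ if $t=0$, and $W(0)=+\infty$ if $\beta\leq0$. With $P(\R)$ the set of Borel probability measures, we put
$$
\mathcal E[\mu]:=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad E_{\alpha,\beta}:=\inf\{\mathcal E[\mu]:\ \mu\in P(\R)\}.
$$
Frank \cite{Fr} solved this problem on two segments of the parameter plane. His main theorem says that for $\beta=2<\alpha<3$ the minimizer is unique up to translations and has a density proportional to $(R^2-x^2)_+^{(1-\alpha)/2}$, with an explicit $R$. For $\alpha=2$ he obtained the same statement with the power $(1-\beta)/2$. At $(\alpha,\beta)=(3,2)$ the density degenerates into two point masses, and these remain optimal for $\alpha\geq3$, $\beta\geq2$ \cite{DLM}.

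We study what happens on either side of the line $\beta=2$. Our first result shows that the structure found by Frank persists in a large two-dimensional region below it.

\begin{theorem}\label{main}
Let $-1<\beta<\alpha$ and assume that either
$$
\beta\leq1,\qquad\text{or}\qquad 1<\beta\leq2,\quad \alpha+\beta\leq5,\quad(\alpha,\beta)\neq(3,2).
$$
Let $s:=(1+\beta)/2$ if $\beta<2$ and $s:=(1+\alpha)/2$ if $\beta=2$. Then there are $R>0$ and an even, continuous, strictly positive function $g$ on $[-R,R]$, smooth in $(-R,R)$, such that the minimizers for $E_{\alpha,\beta}$ are precisely the translates of
$$
d\mu(x)=g(x)\,(R^2-x^2)^{1-s}\,\1(|x|<R)\,dx .
$$
\end{theorem}

Thus the density vanishes at the endpoints if $\beta<1$, jumps if $\beta=1$ and blows up if $\beta>1$. On Frank's two segments $g$ is constant. The number $5$ cannot be increased, since for each $\alpha>3$ the support is disconnected when $\beta<2$ is close to $2$ (Remark \ref{gap}).

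\medskip

Above the line $\beta=2$ minimizers have finite support \cite{CFP}. We find the exact region in which there are only two atoms. Let
$$
f(t):=\frac{1-2^{1-t}}{t},\qquad t>0 .
$$
This function increases up to a point $\beta_1\approx2.42$ and then decreases, and $f(2)=f(3)=1/4$.

\begin{theorem}\label{main2}
Let $-1<\beta<\alpha$. If
\begin{equation}\label{eq:cond}
\beta\geq2\qquad\text{and}\qquad f(\alpha)\leq f(\beta),
\end{equation}
then $E_{\alpha,\beta}=\frac14(\alpha^{-1}-\beta^{-1})$ and the minimizers are precisely the translates of $\frac12(\delta_{-1/2}+\delta_{1/2})$. If \eqref{eq:cond} fails, no minimizer is supported on two points.
\end{theorem}

In view of these results one might expect the minimizer to be unique for all exponents. This is false.

\begin{theorem}\label{main3}
For every $\alpha<3$ sufficiently close to $3$ there is a $\beta\in(2,\alpha)$ such that $E_{\alpha,\beta}$ has two minimizers which are not translates of each other. One can choose $\beta$ so that $\beta\to2$ as $\alpha\to3$.
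\end{theorem}

Let us compare these theorems with earlier work. For $\beta<2$, uniqueness was known in three situations. For $2\leq\alpha\leq4$ it follows from the convexity discovered by Lopes \cite{Lo}; see \cite{CS,Fr}. For $\beta\leq1\leq\alpha$ it follows from displacement convexity; see \cite{CCH}. More recently, Shu \cite{Sh2} proved it, in any dimension, for $\alpha$ slightly below $2$ and slightly above $4$. Theorem \ref{main} removes the smallness condition below $2$ on the line. In particular, it covers the whole of the triangles $-1<\beta<\alpha<1$ and $1<\beta<\alpha<2$.

Explicit densities are known for $\alpha=2$, for $\alpha=4$ with $\beta\leq3/2$, and for $(\alpha,\beta)=(3,1)$; see \cite{CH,CS,Fr,Sh1}. Carrillo and Shu \cite{CS} excluded gaps in the support under a sign condition on $\Delta^2W$, which on the line holds for $1<\beta<2\leq\alpha\leq3$. The case $\beta\leq1$, $2\leq\alpha\leq4$ is in \cite{Sh1}. For related one-dimensional problems with an external field see \cite{DS,KvM}, and for higher dimensions see \cite{FM}.

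Davies, Lim and McCann \cite{DLM} proved that the two-atom region is bounded by a curve. They enclosed this curve between a necessary condition, which comes from the Euler--Lagrange inequality, and the sufficient condition $\alpha^{-1}(3/2)^\alpha\geq\beta^{-1}(3/2)^\beta$; see also \cite{Da}. In \cite[Remark 1.6]{DLM} they asked for the curve and whether the necessary condition is sharp. Theorem \ref{main2} shows that on the line it is. We are not aware of an earlier example of non-uniqueness for power laws on the line.

Our proof of Theorem \ref{main} does not use convexity. We first exclude gaps. For $\beta>1$ we do this by adding a lower order term to the argument of \cite{CS}, and for $\beta\leq1$ by using that the total force across a gap vanishes. The endpoint behavior comes from a Wiener--Hopf factorization, a classical tool \cite{Es}. Uniqueness then follows because, of two intervals, one can always be translated into the other. Theorem \ref{main2} is proved by a linear programming bound in the spirit of \cite{Yu,CK}, combined with a comparison principle from \cite{DLM}. For Theorem \ref{main3} we show that a minimizer with three atoms cannot acquire further atoms in a way that is both continuous and symmetric.

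\medskip

We end with what is not proved here. Together with Lopes's convexity, our results give uniqueness for all $\beta\leq2$ except in the strip $1<\beta<2$, $\alpha>4$. We expect uniqueness there as well, but could not prove it beyond the neighborhood of $\alpha=4$ treated in \cite{Sh2}. Also, we have no closed formula for $g$ and $R$ in general.

\section{Proof of Theorem \ref{main}}

For all $-1<\beta<\alpha$ minimizers exist, and each of them has compact support \cite[Theorem 1.4]{CCP}. The support is not a single point, since $\mathcal E[\delta_0]>E_{\alpha,\beta}$. With a minimizer $\mu$ we associate the function
$$
U:=W*\mu-2E_{\alpha,\beta}.
$$
The Euler--Lagrange conditions state that $U\leq0$ on $\supp\mu$ and $U\geq0$ almost everywhere; see \cite{BCLR} and \cite[Theorem 2.1]{Sh2}. At every point where $U$ is finite, it is the limit of its averages over shrinking intervals. This follows by dominated convergence, because the averages of $|W|$ around $z$ are at most $C(1+|W(z)|)$ for bounded $z$. Hence
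\begin{equation}\label{eq:el}
U\geq0\ \text{ on }\R\qquad\text{and}\qquad U=0\ \text{ on }\supp\mu .
\end{equation}
In the rest of this section $(\alpha,\beta)$ is as in Theorem \ref{main}. The assumption on the exponents is used mainly through the following differential inequality.

\begin{lemma}\label{kernel}
There is a $\kappa\geq0$ such that the operator
$$
L:=\partial^2+\kappa\partial\quad\text{if }\beta\leq1,\qquad L:=-\partial^4+\kappa^2\partial^2\quad\text{if }\beta>1,
$$
satisfies $LW\geq0$ on $(0,\infty)$. The function $LW$ has at most one zero there, and it has none if $\beta\leq1$ or $\kappa=0$.
\end{lemma}

\begin{proof}
For $r>0$ we have $W'(r)=r^{\alpha-1}-r^{\beta-1}$ and $W''(r)=(\alpha-1)r^{\alpha-2}-(\beta-1)r^{\beta-2}$. If $\beta\leq1\leq\alpha$, we take $\kappa=0$. If $\alpha<1$, we take $\kappa=1-\alpha$ and find
$$
LW(r)=(\alpha-\beta)r^{\beta-2}+(1-\alpha)(1-r)(r^{\beta-2}-r^{\alpha-2})>0 .
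$$
If $\beta>1$, then $W''(r)$ has the sign of $r-r_0$, where $r_0^{\alpha-\beta}=(\beta-1)/(\alpha-1)$. With $\kappa^2=(2-\beta)(3-\beta)r_0^{-2}$ we obtain
\begin{align*}
LW(r)&=(\alpha-1)(\alpha-\beta)(5-\alpha-\beta)\,r^{\alpha-4}\\
&\quad+(2-\beta)(3-\beta)(r_0^{-2}-r^{-2})\,W''(r).
\end{align*}
Both terms are nonnegative. If $\beta=2$, the first one is positive. If $\beta<2$, then $\kappa>0$ and the second one vanishes only at $r_0$.
\end{proof}

We denote the order of $L$ by $n\in\{2,4\}$. Inside integrals, derivatives of $W$ are always the classical ones on $\R\setminus\{0\}$.

\begin{lemma}\label{cut}
Let $\beta\leq1$ and let $\mu$ be a minimizer. Assume that $\mu$ has mass on both sides of a point $x$ and that, near $x$, it has a density which is $O(|y-x|^2)$. Then $\int W''(x-y)\,d\mu(y)>0$.
\end{lemma}

\begin{proof}
Translating the part of $\mu$ to the right of $x$ by $t$ changes the energy by $C(t)-C(0)$, where
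$$
C(t):=\iint_{y<x<z}W(z-y+t)\,d\mu(y)\,d\mu(z).
$$
The distribution of $r=z-y$ has a density $O(r^5)$ near $r=0$. Therefore the region $r\leq2|t|$ contributes $o(t)$ to $C(t)-C(0)$, and dominated convergence applies in the remaining region. Thus $C$ is differentiable at $0$, and by minimality
$$
0=C'(0)=\int_{z>x}F(z)\,d\mu(z),\qquad F(z):=\int_{y<x}W'(z-y)\,d\mu(y).
$$
By Lemma \ref{kernel}, $e^{\kappa z}F(z)$ is increasing on $[x,\infty)$. Hence $F(x)\leq0$ and, again by Lemma \ref{kernel},
$$
\int_{y<x}W''(x-y)\,d\mu(y)>-\kappa F(x)\geq0 .
$$
By reflection, the integral over $y>x$ is positive too.
\end{proof}

\begin{lemma}\label{interval}
The support of a minimizer $\mu$ is an interval. If $x_0$ is one of its endpoints, then $U(x)$ is not $o(|x-x_0|^n)$ as $x\to x_0$ from outside.
\end{lemma}

\begin{proof}
Suppose that $(a,b)$ is a bounded component of $\R\setminus\supp\mu$. Then $U$ is smooth in $(a,b)$ and, by dominated convergence, tends to $0$ at both ends. If $\beta\leq1$, Lemma \ref{cut} gives $U''>0$ in $(a,b)$, contradicting $U\geq0$.

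Let $\beta>1$. Then $U\in C^1(\R)$, so $U'(a)=U'(b)=0$ by \eqref{eq:el}. By Lemma \ref{kernel} we have $LU\geq0$ and $LU\not\equiv0$ in $(a,b)$, and $LU>0$ there if $\kappa=0$. In particular $U\not\equiv0$, so $U'$ is positive at some point of $(a,b)$ and negative at a later one. By the mean value theorem, $U''$ is positive, negative and positive at three successive points. Hence $U''$ has a negative local minimum at some $x\in(a,b)$, and $LU(x)\leq\kappa^2U''(x)$. This is impossible both for $\kappa>0$ and for $\kappa=0$.

For the second assertion we may assume that $\supp\mu=[0,D]$ and $x_0=0$. Put $u(x):=U(-x)$. By Fatou's lemma, $Lu(x)=\int LW(x+y)\,d\mu(y)\geq c>0$ for small $x>0$. Fix $0\leq\zeta\in C_c^\infty(1,2)$ with integral one. Integrating by parts we get, for small $\epsilon$,
$$
c\,\epsilon\leq\int Lu(x)\,\zeta(x/\epsilon)\,dx\leq C\epsilon^{1-n}\sup_{(\epsilon,2\epsilon)}u .
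$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{edge}
Let $\mu$ be a minimizer with support $[0,D]$. Then $\mu$ has a density $\rho$ which is smooth and strictly positive in $(0,D)$. Moreover, $x^{s-1}\rho(x)$ and $x^{s-1}\rho(D-x)$ have finite, strictly positive limits as $x\downarrow0$.
\end{lemma}

\begin{proof}
Let $S^m$ be the class of smooth functions $q$ with $|q^{(j)}(\xi)|\leq C_j(1+|\xi|)^{m-j}$ for all $j$. We write $\hat k(\xi)=\int e^{-i\xi x}k(x)\,dx$ and use two standard facts \cite[Chapter VI]{St}. First, if $\hat k\in S^m$, then convolution with $k$ does not enlarge the singular support. Second, for $0<\gamma<1$ one has $\hat k\in S^{-\gamma}$ if and only if $k$ is an integrable function, smooth away from $0$, with
\begin{equation}\label{eq:ker}
|k^{(j)}(x)|\leq C_{j,N}\,|x|^{\gamma-1-j}(1+|x|)^{-N}\qquad\text{for all }j,N .
\end{equation}
(For the `if' part, split the Fourier integral of $(x^jk)^{(j)}$ at $|x|=1/|\xi|$ and integrate by parts once.)

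\emph{Step 1.} We factorize the kernel. Away from $\xi=0$ we have
$$
\hat W(\xi)=C_\beta|\xi|^{-1-\beta}-C_\alpha|\xi|^{-1-\alpha},\qquad C_t:=2\Gamma(t)\sin\tfrac{\pi t}2,\quad C_0:=\pi .
$$
Here $C_t>0$ for $-1<t<2$, $C_2=0$, and $C_t<0$ for $2<t<3$. So the leading term at infinity is $c|\xi|^{-2s}$ with $c>0$ and $0<s<2$. Multiplying $W$ by an even cutoff function that equals one near $0$ changes $\hat W$, for $|\xi|\geq1$, only by a rapidly decaying function. After also adding a suitable function whose Fourier transform lies in $C_c^\infty$, we obtain an even $K\in L^1$ such that $W-K$ is smooth and
$$
\hat K(\xi)=c\,(1+\xi^2)^{-s}e^{\hat k(\xi)},\qquad \hat k\in S^{-\gamma},
$$
with $k$ real and even and some $\gamma\in(0,1)$.

Let $k_+:=k\1_{(0,\infty)}$. By \eqref{eq:ker} we have $\hat k_+\in S^{-\gamma}$, and therefore $e^{\pm\hat k_+}-1\in S^{-\gamma}$. These are the Fourier transforms of the functions $\ell_\pm:=\sum_{j\geq1}(\pm k_+)^{*j}/j!$, which consequently satisfy \eqref{eq:ker} and vanish on $(-\infty,0)$. For $t>0$ the function $e_t(x):=x_+^{t-1}e^{-x}/\Gamma(t)$ has Fourier transform $(1+i\xi)^{-t}$. We set
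$$
K_+:=e_s+e_s*\ell_+,\qquad K_-(x):=K_+(-x),\qquad M:=e_{2-s}+e_{2-s}*\ell_- .
$$
Then $K=cK_+*K_-$, and the convolution inverse of $K_+$ is $K_+^{-1}=(1+\partial)^2M$. Both $K_+$ and $M$ vanish on $(-\infty,0)$, and
\begin{equation}\label{eq:asym}
K_+(x)\sim\frac{x^{s-1}}{\Gamma(s)},\qquad M(x)\sim\frac{x^{1-s}}{\Gamma(2-s)}\qquad\text{as }x\downarrow0 .
\end{equation}

\emph{Step 2.} We determine the behavior at $0$. The function $K*\mu-U$ is smooth, and $U=0$ on $[0,D]$. Hence $K*\mu$ is smooth in $(0,D)$, and so is $\mu$, because $1/\hat K\in S^{2s}$. Moreover $K*\mu=U_0+h$, where $U_0:=U\1_{(-1,0)}$ and $h\in L^1$ is smooth in $(-1,D)$. Thus
$$
cK_+*\mu=K_-^{-1}*U_0+cG,\qquad G:=c^{-1}K_-^{-1}*h,
$$
and $G$ is smooth in $(-1,D)$. The left side is an integrable function that vanishes on $(-\infty,0)$, while $K_-^{-1}*U_0$ is supported in $(-\infty,0]$. Consequently, in $(-1,D)$,
\begin{equation}\label{eq:wh}
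K_+*\mu=G\1_{(0,\infty)}\qquad\text{and}\qquad K_-^{-1}*U_0=-cG\1_{(-\infty,0)} .
\end{equation}
The first identity and \eqref{eq:asym} show that $G(x)\geq0$ for small $x>0$. The second one gives, for small $x>0$,
\begin{equation}\label{eq:out}
U(-x)=-c\int_0^xK_+(x-y)\,G(-y)\,dy .
\end{equation}
If $G(x)\sim a x^j$ at $0$ with $a\neq0$, then $a>0$, and $U\geq0$ forces $j$ to be odd. So either $j=1$, or $G(x)=O(|x|^3)$. In the latter case \eqref{eq:out} gives $U(-x)=O(x^{3+s})$. This is $o(x^n)$, since $s>1$ when $n=4$, and it contradicts Lemma \ref{interval}. Therefore $G(0)=0$ and $G'(0)>0$.

It follows that, near $0$, the distribution $(1+\partial)^2(G\1_{(0,\infty)})$ is the sum of $G'(0)\delta_0$ and a bounded function supported in $[0,\infty)$. By \eqref{eq:wh}, $\mu$ is given near $0$ by the density $G'(0)M(x)+O(x_+^{2-s})$. In view of \eqref{eq:asym} this is the claimed behavior. The endpoint $D$ is treated by reflection.

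\emph{Step 3.} Suppose that $\rho(x)=0$ for some $x\in(0,D)$. Then $\rho(y)=O(|y-x|^2)$. For $j\in\{2,n\}$ we have
$$
0=U^{(j)}(x)=\int W^{(j)}(x-y)\,\rho(y)\,dy .
$$
Indeed, near $x$ we may put the derivatives on $\rho$ and then integrate by parts over $|y-x|>\epsilon$. The boundary terms tend to zero because $\beta>-1$, and because $\beta>1$ if $j=4$. The identity contradicts Lemma \ref{cut} if $\beta\leq1$ and Lemma \ref{kernel} if $\beta>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu_1,\mu_2$ be minimizers, with associated functions $U_1,U_2$. Their supports $I_1,I_2$ are intervals, so after relabeling and translating we have $I_1\subset I_2$. Then
$$
\int U_1\,d\mu_2=\int U_2\,d\mu_1=0 .
$$
Since $U_1\geq0$ is continuous outside $I_1$, it vanishes on $I_2\setminus I_1$. By the second part of Lemma \ref{interval}, $I_1=I_2$. Thus, up to translation, all minimizers have the same support $[-R,R]$. By Lemma \ref{edge}, each minimizer with this support has a density $g(x)(R^2-x^2)^{1-s}$, where $g$ is continuous and strictly positive on $[-R,R]$ and smooth inside.

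Let $g_1,g_2$ correspond to two such minimizers and put $g_t:=(2-t)g_1+(t-1)g_2$ for $t\in\R$. If $g_t\geq0$, then $g_t$ defines a probability measure $\mu_t$ with $W*\mu_t=2E_{\alpha,\beta}$ on $[-R,R]$. Hence $\mu_t$ is a minimizer, and so $g_t>0$ on $[-R,R]$. The set $\{t:g_t\geq0\}$ is therefore both open and closed, so it equals $\R$. This forces $g_1=g_2$. Finally, uniqueness implies that $g$ is even.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We use Descartes' rule of signs in the following form \cite[Part V, Chapter 1]{PS}. Let $t_0<t_1<\dots$ be real exponents, finite in number or tending to infinity, and let $\sum a_jx^{t_j}\not\equiv0$ converge absolutely on $(0,d)$. Then the number of its zeros in $(0,d)$, counted with multiplicity, is at most the number of sign changes of $(a_j)$.

For $0<\beta<\alpha$ it is convenient to normalize the kernel as
$$
w(x)=w_{\alpha,\beta}(x):=\frac{\alpha\beta}{\alpha-\beta}\,W(x)=\frac{\beta|x|^\alpha-\alpha|x|^\beta}{\alpha-\beta}.
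$$
Then $w(1)=-1$, $w'(1)=0$ and $w''(1)=\alpha\beta$. We also note that
\begin{equation}\label{eq:mid}
2W(\tfrac12)-W(1)=f(\beta)-f(\alpha).
\end{equation}

\begin{lemma}\label{lp}
Let $(\alpha,\beta)=(3,2)$, or let $2<\beta<\alpha<3$ and $f(\alpha)=f(\beta)$. Then there are summable coefficients $a_k>0$ such that
$$
w(x)+\tfrac12\geq T(x):=\sum_{k\geq1\ \mathrm{odd}}a_k\cos(\pi kx)\qquad\text{for all }x\in\R,
$$
with strict inequality for $|x|>1$.
\end{lemma}

\begin{proof}
Consider the polynomials
$$
p_3(r):=2r^3-3r^2,\qquad p_5(r):=-r^5+\tfrac52r^4-\tfrac52r^2 .
$$
Both take the value $-\frac12$ at $\frac12$, and the value $-1$ with vanishing derivative at $1$. Moreover, $p_3'(\frac12)=-\frac32$ and $p_5'(\frac12)=-\frac{25}{16}$. On $[0,1]$ they have the Fourier expansions
$$
p_3(r)+\tfrac12=\frac{48}{\pi^4}\sum_{k\ \mathrm{odd}}\frac{\cos\pi kr}{k^4},\qquad p_5(r)+\tfrac12=\frac{480}{\pi^6}\sum_{k\ \mathrm{odd}}\frac{\cos\pi kr}{k^6}.
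$$
We take for $T$ the cosine series of $p+\frac12$, where $p:=(1-\lambda)p_3+\lambda p_5$ with a suitable $\lambda\in[0,1)$. Its coefficients are positive.

\emph{Step 1.} We choose $\lambda$ such that $w\geq p$ on $[0,1]$. If $(\alpha,\beta)=(3,2)$, then $w=p_3$ and $\lambda=0$ works. In the other case $w(\frac12)=-\frac12$ by \eqref{eq:mid}. The coefficients of $w-p_3$, at the exponents $2<\beta<\alpha<3$, have the signs $+,-,+,-$. So its only positive zeros are a simple one at $\frac12$ and a double one at $1$, and it is positive near $0$. Hence
$$
w'(\tfrac12)<-\tfrac32\qquad\text{and}\qquad\alpha\beta=w''(1)<p_3''(1)=6 .
$$
Using $2^{1-t}=1-tf(t)$ and $f(\alpha)=f(\beta)$, we find
$$
w'(\tfrac12)=\frac{\alpha\beta}{\alpha-\beta}\,(2^{1-\alpha}-2^{1-\beta})=-\alpha\beta f(\alpha).
$$
The function $t^2f'(t)=2^{1-t}(1+t\ln2)-1$ is strictly decreasing. It is positive at $t=2.4$, because $2^{1.4}<2.65<1+2.4\ln2$. So its zero $\beta_1$ exceeds $2.4$, and
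$$
\max f=f(\beta_1)=\frac1{\beta_1+1/\ln2}<\frac1{2.4+1.44}=\frac{25}{96}.
$$
Thus $-\frac{25}{16}<w'(\frac12)<-\frac32$, and there is a $\lambda\in(0,1)$ with $p'(\frac12)=w'(\frac12)$. For $r>0$ the difference $w(r)-p(r)$ equals
$$
\Big(3-\frac\lambda2\Big)r^2-\frac{\alpha}{\alpha-\beta}\,r^\beta+\frac{\beta}{\alpha-\beta}\,r^\alpha-2(1-\lambda)r^3-\frac{5\lambda}2r^4+\lambda r^5 .
$$
It has four sign changes and vanishes to second order at $\frac12$ and at $1$. By Descartes' rule these zeros are exactly double and there are no others. Therefore $w\geq p$.

\emph{Step 2.} For $0<t<1$ the function $q\mapsto(1+t)^q+(1-t)^q$ is strictly convex and takes the same value at $0$ and $1$. It is thus strictly increasing for $q\geq1$, which gives $w'(1+t)+w'(1-t)>0$. Integrating, we obtain for $0<t\leq1$
$$
w(1+t)+\tfrac12>w(1-t)+\tfrac12\geq T(1-t)=T(1+t).
$$
For $r\geq2$ we have $w(r)\geq w(2)>w(0)=0$, while $T(r)\leq T(0)=\frac12$. Since $w$ and $T$ are even, the lemma follows.
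\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first recall the comparison principle of \cite{DLM}: $w_{\alpha,\beta}(r)$ is nondecreasing in each exponent. Indeed, if one exponent is increased, the difference of the two kernels is a combination of three powers with a double zero at $r=1$, so it does not change sign. It is positive near $0$ if $\beta$ was increased, and near infinity if $\alpha$ was increased.

Assume \eqref{eq:cond}. If $\alpha\geq3$, then $w_{\alpha,\beta}\geq w_{\alpha,2}\geq w_{3,2}$. If $\alpha<3$, then $f(2)<f(\alpha)\leq f(\beta)$, so $f(\beta')=f(\alpha)$ for some $\beta'\in(2,\beta]$, and $w_{\alpha,\beta}\geq w_{\alpha,\beta'}$. In both cases the conclusion of Lemma \ref{lp} holds for $w=w_{\alpha,\beta}$. Hence, for all $\mu\in P(\R)$,
$$
\iint\Big(w(x-y)+\frac12\Big)\,d\mu(x)\,d\mu(y)\geq\sum_{k\ \mathrm{odd}}a_k|\hat\mu(\pi k)|^2\geq0 .
$$
The left side vanishes for $\frac12(\delta_0+\delta_1)$. Conversely, if it vanishes, then $\supp\mu$ has diameter at most one, say $\supp\mu\subset[0,1]$, and $\hat\mu(\pi)=0$. The imaginary part of this equation gives $\supp\mu\subset\{0,1\}$, and the real part shows that the two masses are equal.

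Now suppose that some minimizer is supported on two points. Then $\beta>0$, and the energy is $m(1-m)W(r)$, where $m$ is one of the masses and $r$ is the distance. So $m=\frac12$ and $r=1$. Placing the atoms at $\pm\frac12$, we have
$$
2U(\tfrac12+t)=W(t)+O(t^2)\qquad\text{and}\qquad 2U(0)=f(\beta)-f(\alpha).
$$
Since $U\geq0$, both conditions in \eqref{eq:cond} follow.
\end{proof}

\section{Proof of Theorem \ref{main3}}

We call a measure centered if its center of mass is $0$.

\begin{lemma}\label{compact}
Let $(\alpha_j,\beta_j)\to(\alpha,\beta)$ with $0<\beta<\alpha$, and let $\mu_j$ be centered minimizers for $E_{\alpha_j,\beta_j}$. Then their supports are uniformly bounded, and a subsequence converges weakly to a minimizer $\mu$ for $E_{\alpha,\beta}$. Along this subsequence $U_j\to U$ locally uniformly, and in $C^2_{\rm loc}$ if $\beta>2$.
\end{lemma}

\begin{proof}
Let $x\neq y$ lie in the support of a minimizer. Let $\nu$ be the difference of its normalized restrictions to small neighborhoods of $x$ and $y$. By \eqref{eq:el} the first variation in the direction $\nu$ vanishes, so $\iint W\,d\nu\,d\nu\geq0$. Shrinking the neighborhoods gives $W(x-y)\leq0$, that is, $|x-y|^{\alpha-\beta}\leq\alpha/\beta$. The remaining claims follow because the kernels converge locally uniformly, and in $C^2_{\rm loc}$ if $\beta>2$.
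\end{proof}

\begin{remark}\label{gap}
Fix $\alpha>3$ and let $\beta\uparrow2$. By Lemma \ref{compact} and Theorem \ref{main2}, centered minimizers converge to $\frac12(\delta_{-1/2}+\delta_{1/2})$, and $U(0)\to\frac12(f(2)-f(\alpha))>0$. So $0\notin\supp\mu$ for $\beta$ close to $2$, and the support is disconnected.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\alpha=3-\epsilon$. For small $\epsilon$ let $\beta_*\in(2,\beta_1)$ solve $f(\beta_*)=f(\alpha)$. Then
\begin{equation}\label{eq:slope}
\frac{\beta_*-2}{\epsilon}\to-\frac{f'(3)}{f'(2)}=\frac{2(1-\ln2)}{3(2\ln2-1)}<0.54\qquad\text{as }\epsilon\to0 .
\end{equation}
Suppose that, along some sequence $\epsilon\to0$, the minimizer is unique up to translations for all $\beta\in(2,\beta_*)$. We derive a contradiction. All asymptotic statements refer to this sequence, and all constants are independent of $\epsilon$.

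\emph{Step 1.} We select a value of $\beta$. Uniqueness also holds at $\beta=2$ and $\beta=\beta_*$, by Theorems \ref{main} and \ref{main2}. So the centered minimizer $\mu_\beta$ is even and, by Lemma \ref{compact}, depends continuously on $\beta\in[2,\beta_*]$. The set of $\beta$ for which $\supp\mu_\beta$ has at most three points is closed, contains $\beta_*$ and does not contain $2$. From now on $\beta=2+b$ denotes its smallest element. Then
$$
\mu_\beta=p\,(\delta_{-d}+\delta_d)+m\delta_0,\qquad m\geq0 .
$$
By Lemma \ref{compact} and Theorem \ref{main2}, $m\to0$, $p\to\frac12$ and $d\to\frac12$. We have $U(0)=0$ even if $m=0$, since then $\beta=\beta_*$ and \eqref{eq:mid} applies. Hence, for $|x|<d$,
\begin{equation}\label{eq:series}
U(x)=mW(x)+\sum_{k\geq1}c_kx^{2k},\qquad c_k:=\frac{2p\,W^{(2k)}(d)}{(2k)!}.
\end{equation}
For $k\geq2$,
$$
W^{(2k)}(d)=d^{\beta-2k}\prod_{j=1}^{2k-1}|\beta-j|-d^{\alpha-2k}\prod_{j=1}^{2k-1}|\alpha-j| .
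$$
The ratio of the first term to the second increases with $k$. So $(c_k)_{k\geq2}$ changes sign at most once, from $-$ to $+$. Moreover, $W''''(d)=4(b-\epsilon)+o(\epsilon)$, and $W''''=O(\epsilon)$ on compact subsets of the complex right half-plane. With \eqref{eq:slope} and Cauchy's estimates this gives
\begin{equation}\label{eq:ck}
c_2\leq-\epsilon/15\qquad\text{and}\qquad|c_k|\leq C\epsilon\,9^k\quad\text{for }k\geq2 .
\end{equation}

At an atom $x_0$ of mass $m_0$ we have
$$
0\leq U(x_0+t)+U(x_0-t)=U''(x_0)t^2+2m_0W(t)+O(t^4).
$$
Since $W(t)\sim-|t|^\beta/\beta$, this implies $U''(x_0)>0$. If $m=0$, then $U''(0)>0$ follows from $c_2<0$ and $U\geq0$. Thus $U''>0$ at $0$ and at $\pm d$.

\emph{Step 2.} We show that there is an $r>0$, $r\neq d$, with $U(r)=0$ and
\begin{equation}\label{eq:stab}
m\big(W(2r)-4rW'(r)\big)\leq4c_1r^2 .
\end{equation}
Keep $\epsilon$ fixed and let $\beta'\uparrow\beta$. The support of $\mu_{\beta'}$ is finite \cite{CFP}, and it contains at least two positive points, because it is symmetric and has at least four points. Its points are critical points of $U_{\beta'}$. By convergence in $C^2_{\rm loc}$, there is at most one of them near $d$, and none near $0$ except possibly $0$ itself. So, along a subsequence, $\mu_{\beta'}$ has atoms at $\pm r'$ with $r'\to r\notin\{0,d\}$, and $U(r)=0$.

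If $m=0$, then \eqref{eq:stab} holds because $c_1>0$. If $m>0$, then $\mu_{\beta'}$ has an atom of mass $m'\to m$ at $0$. For small $\theta$ we add to $\mu_{\beta'}$ the measure
$$
\theta(\delta_{r'}-\delta_{-r'})+m'(\delta_t-\delta_0),\qquad t:=-2r'\theta/m' .
$$
With $W$ and $U$ taken at the exponent $\beta'$, the energy changes by
\begin{align*}
&m'U(t)-\theta^2W(2r')-m'^2W(t)+\theta m'\big(W(r'-t)-W(r'+t)\big)\\
&\qquad=\theta^2\Big(\frac{2r'^2U''(0)}{m'}-W(2r')+4r'W'(r')\Big)+o(\theta^2).
\end{align*}
The coefficient of $\theta^2$ is nonnegative. Letting $\beta'\uparrow\beta$ gives \eqref{eq:stab}.

\emph{Step 3.} We show that $r<d$. For $(\alpha,\beta)=(3,2)$ one has $U(\frac12+t)=t^3/3$ for $t>0$. So if $r>d$ along a subsequence, then $t:=r-d\to0$ by Lemma \ref{compact}. The function $S(x):=pW(x+d)+mW(x)$ satisfies $S'(d)=U'(d)=0$. It also satisfies $S'''>0$ in a fixed neighborhood of $\frac12$, because $W'''\to2$ locally uniformly on $(0,\infty)$. Hence
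$$
U(d+t)-U(d-t)=S(d+t)-S(d-t)>0,
$$
which contradicts $U(r)=0$.

\emph{Step 4.} We show that $r\to0$ and $m\geq c\epsilon$ for some $c>0$. Let $Y(x):=U(x)/x^2$. Both $Y$ and $Y'$ vanish at $r$ and at $d$, so $Y''$ has at least two zeros in $(r,d)$. By \eqref{eq:series},
$$
Y''(x)=\frac{mb(1-b)}{\beta}x^{\beta-4}-\frac{m\epsilon(\alpha-2)}{\alpha}x^{\alpha-4}+\sum_{k\geq2}(2k-2)(2k-3)c_kx^{2k-4}.
$$
The coefficients have at most two sign changes, and at most one if $m=0$. By Descartes' rule, $m>0$ and $Y''$ has no zero in $(0,r]$. Thus $Y''>0$ on $(0,r]$. On the other hand, let $x_0>0$ be fixed and sufficiently small. Since $mb=o(\epsilon)$, it follows from \eqref{eq:ck} that $Y''(x_0)<0$ for small $\epsilon$, so that $r<x_0$. This proves $r\to0$. Moreover,
$$
0\leq Y(x_0)-Y(r)\leq m+c_2(x_0^2-r^2)+C\epsilon x_0^4 ,
$$
and by \eqref{eq:ck} this gives $m\geq c\epsilon$.

\emph{Step 5.} By Step 4 and \eqref{eq:ck}, the equations $U(r)=0$ and $U'(r)=0$ read
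$$
\frac{c_1r^2}m=-W(r)+O(r^4),\qquad\frac{2c_1r^2}m=-rW'(r)+O(r^4).
$$
Hence $rW'(r)=2W(r)+O(r^4)$. Since $r^4=o(r^\alpha)$, this means that
$$
\frac b\beta\,r^\beta=\frac{\alpha-2}{\alpha}\,r^\alpha+O(r^4)=\Big(\frac13+o(1)\Big)r^\alpha .
$$
Inequality \eqref{eq:stab} now becomes $W(2r)-4W(r)\leq O(r^4)$. However,
$$
W(2r)-4W(r)=\frac{2^\alpha-4}{\alpha}\,r^\alpha-\frac{2^\beta-4}{b}\cdot\frac b\beta\,r^\beta=\Big(\frac43(1-\ln2)+o(1)\Big)r^\alpha .
$$
This is a contradiction. So for all small $\epsilon$ uniqueness fails at some $\beta\in(2,\beta_*)$, and $\beta_*\to2$ by \eqref{eq:slope}.
\end{proof}

\end{document}
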